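# A short proof of the Holroyd–Talbot theorem on unions of two complete multipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holroyd and Talbot proved that a disjoint union of two complete multipartite graphs has the Erdős–Ko–Rado property for independent $r$-sets whenever every maximal independent set has at least $2r$ vertices. They also proved uniqueness of the extremal structure when every such set has more than $2r$ vertices. We give a short proof that uses no compression and no weighted sums. The key observation is that an intersecting family can beat a star on at most one part of the graph. We also give a one-paragraph proof of their theorem on lexicographic products, and correct a sharpness assertion in their preprint.

## 1. Introduction

Graphs are finite and simple, and $r\ge1$ is an integer. A family of sets is *intersecting* if any two of its members meet. The *star* at a vertex $x$ of $G$ is the family of all independent $r$-sets containing $x$.

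The graph $G$ is *$r$-EKR* if some largest intersecting family of independent $r$-sets is a star. It is *strictly $r$-EKR* if every largest such family is a star. We write $\mu(G)$ and $\alpha(G)$ for the smallest and largest sizes of a maximal independent set.

Holroyd and Talbot [6] conjectured that every graph is $r$-EKR for $r\le\mu(G)/2$. Their paper has two main results, Theorems 14 and 6 of the arXiv version.

**Theorem 1.** *Let $G$ be the disjoint union of two complete multipartite graphs $G_1$ and $G_2$. Then $G$ is $r$-EKR if $r\le\mu(G)/2$, and strictly $r$-EKR if $r<\mu(G)/2$.*

**Theorem 2.** *If $G$ is $r$-EKR and $m\ge1$, then the lexicographic product $G[K_m]$ is $r$-EKR.*

### Previous work

The proof of Theorem 1 in [6] first finds a part $V$ that meets every member of the family. It then orders the parts by size and compresses the family towards the largest parts, with two lemmas controlling the compressions. Next it splits the sets according to the size $t$ of their intersection with $V$ and estimates binomially weighted sums. This requires pairing the levels $t$ and $|V|-t$ and comparing their weights in a case analysis. Strictness is obtained by tracking equality through these estimates.

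Borg and Holroyd [1] later treated disjoint unions of any number of complete multipartite graphs, provided there is an isolated vertex. Their more general theorem, which we do not use, gives a second route to Theorem 1 once $V$ has been found. I know of no proof of Theorem 1 simpler than that in [6]. See Hurlbert's survey [7] for other cases of the conjecture.

Theorem 2 is proved in [6] by constructing a uniform covering of the independent sets and applying an averaging lemma.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. From [6] it keeps only the choice of $V$. The rest is replaced by one observation: *the family can beat the star on at most one part of the other graph*. The family is never modified and the parts need not be ordered. Strictness follows from a single application of the equality case of the Erdős–Ko–Rado theorem. The same proof gives a statement about joins of arbitrary graphs (Corollary 3).

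Besides the Erdős–Ko–Rado theorem, which [6] also uses, we need only its classical two-family form, due to Kleitman. A short proof of the latter is included in the appendix.

Section 3 proves Theorem 2 by a direct count, with no covering or averaging. The ingredients there are standard.

The arXiv version of [6] adds a third assertion to Theorem 1: that $G$ is not $r$-EKR when $\mu=\alpha$ and $\mu/2<r<\mu$. This is false as stated. Section 4 proves it when the parts have size at least three, and shows that this restriction is needed.

## 2. Proof of Theorem 1

Call a family of $t$-subsets of an $n$-set *heavy* if it has more than $\binom{n-1}{t-1}$ members. This threshold is the number of $t$-subsets containing a given point, and is $0$ when $t=0$. We use two classical facts.

**Erdős–Ko–Rado theorem** ([4]; see also [5] for equality). *If $n\ge2r$, an intersecting family of $r$-subsets of an $n$-set has at most $\binom{n-1}{r-1}$ members. If $n>2r$, equality holds only for the family of all $r$-subsets containing some fixed point.*

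**Kleitman's theorem** [9]. *Let $\mathcal P$ be a heavy family of $s$-subsets and $\mathcal Q$ a heavy family of $t$-subsets of the same $n$-set, where $s+t\le n$. Then some member of $\mathcal P$ is disjoint from some member of $\mathcal Q$.*

Assume $2r\le\mu(G)$, and let $\mathcal A$ be a largest intersecting family of independent $r$-sets of $G$.

### Step 1. Some part meets every member of $\mathcal A$.

Take $A\in\mathcal A$. Then $A\subseteq V\cup W$ for some part $V$ of $G_1$ and some part $W$ of $G_2$. Suppose that $B\in\mathcal A$ misses $V$ and $C\in\mathcal A$ misses $W$. Both meet $A$, so $B$ meets $W$ and $C$ meets $V$. Hence the vertices of $B$ in $G_2$ lie in $W$, and the vertices of $C$ in $G_1$ lie in $V$. This gives $B\cap C=\emptyset$, a contradiction.

By symmetry, assume that every member of $\mathcal A$ meets $V$. Put $b=|V|$ and let $W_1,\dots,W_c$ be the parts of $G_2$. Partition
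$$\mathcal A=\mathcal A_0\cup\mathcal A_1\cup\dots\cup\mathcal A_c,$$
where $\mathcal A_0$ consists of the members contained in $V$, and $\mathcal A_j$ of those meeting $W_j$. Members of $\mathcal A_j$ lie in $V\cup W_j$.

Let $\mathcal S$ be the star at a vertex of $V$, partitioned in the same way. Each $V\cup W_j$ is a maximal independent set, so it has at least $2r$ vertices. The Erdős–Ko–Rado theorem therefore gives:

> $(*)$ An intersecting family of independent $r$-subsets of $V\cup W_j$ has at most $|\mathcal S_0|+|\mathcal S_j|$ members.

### Step 2. At most one index $j\ge1$ satisfies $|\mathcal A_j|>|\mathcal S_j|$.

Call the sets $A\cap V$, for $A\in\mathcal A_j$, the *traces* of $\mathcal A_j$. Suppose that $|\mathcal A_j|>|\mathcal S_j|$. We show that, for some $t\le b/2$, there is a heavy family of $t$-subsets of $V$, each containing a trace of $\mathcal A_j$.

*If $b\ge2r$*, group the members of $\mathcal A_j$ and $\mathcal S_j$ by their intersection with $W_j$. Some intersection $Y$ occurs more often in $\mathcal A_j$ than in $\mathcal S_j$. The corresponding traces form a heavy family with $t=r-|Y|\le b/2$.

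*If $b<2r$*, let $\mathcal R$ consist of the $r$-subsets of $V$ that meet every member of $\mathcal A_j$. Any two $r$-subsets of $V$ meet, so $\mathcal R\cup\mathcal A_j$ is intersecting. By $(*)$,
$$|\mathcal R|\le|\mathcal S_0|+|\mathcal S_j|-|\mathcal A_j|<|\mathcal S_0|=\binom{b-1}{r-1}.$$
In particular $r\le b$. More than $\binom br-\binom{b-1}{r-1}=\binom{b-1}{b-r-1}$ of the $r$-subsets of $V$ therefore miss some trace. Their complements in $V$ form the required heavy family, with $t=b-r<b/2$.

For distinct $j,k\ge1$, members of $\mathcal A_j$ and $\mathcal A_k$ can meet only in $V$. So every trace of $\mathcal A_j$ meets every trace of $\mathcal A_k$. If both indices satisfied the inequality, their two heavy families would contradict Kleitman's theorem.

### Step 3. The bound and the equality case.

Relabel the parts so that $|\mathcal A_j|\le|\mathcal S_j|$ for all $j\ge2$. Applying $(*)$ to $\mathcal A_0\cup\mathcal A_1$ gives
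$$|\mathcal A|=|\mathcal A_0\cup\mathcal A_1|+\sum_{j\ge2}|\mathcal A_j|\le|\mathcal S_0|+|\mathcal S_1|+\sum_{j\ge2}|\mathcal S_j|=|\mathcal S|.$$
Thus $G$ is $r$-EKR.

Since $\mathcal A$ is largest, equality holds. If $2r<\mu(G)$, it follows that $\mathcal A_0\cup\mathcal A_1$ consists of all $r$-subsets of $V\cup W_1$ containing some vertex $y$. Any $r$-set avoiding $y$ misses one of these subsets, because $|V\cup W_1|\ge2r$. So every member of $\mathcal A$ contains $y$, and $\mathcal A$ is the star at $y$. ∎

### A by-product

The *join* of graphs $H_1,\dots,H_c$ is their disjoint union together with all edges between different $H_j$. Write $E_b\sqcup H$ for the graph $H$ with $b$ isolated vertices added.

**Corollary 3.** *Let $b\ge1$ and let $H$ be the join of arbitrary graphs $H_1,\dots,H_c$. If every $E_b\sqcup H_j$ is $r$-EKR, then so is $E_b\sqcup H$.*

*Proof.* Let $V$ be the set of added vertices and $W_j$ the vertex set of $H_j$. Every independent set lies in some $V\cup W_j$, so the partitions in Step 1 are defined.

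The star at an isolated vertex $x$ is always a largest star. Indeed, the star at any other vertex $y$ injects into it: replace $y$ by $x$ in each member not containing $x$. So $(*)$ holds by hypothesis. Step 2 and the inequality in Step 3 now apply unchanged. ∎

## 3. Proof of Theorem 2

The graph $G[K_m]$ has vertex set $V(G)\times\mathbb Z_m$. Distinct vertices $(u,i)$ and $(v,j)$ are adjacent when $u=v$ or $uv\in E(G)$. Its independent $r$-sets are therefore the graphs of the functions $f\colon X\to\mathbb Z_m$, where $X$ is an independent $r$-set of $G$.

Let a largest star of $G$ have centre $v$ and size $s$, and let $\mathcal A$ be an intersecting family of independent $r$-sets of $G[K_m]$. The domains of its members form an intersecting family in $G$, so there are at most $s$ domains. The $m^r$ functions on a given domain split into $m^{r-1}$ classes $\{f+z:z\in\mathbb Z_m\}$. The graphs of the functions in one class are pairwise disjoint, so $\mathcal A$ contains at most one of them. Hence $|\mathcal A|\le sm^{r-1}$, which is the size of the star at $(v,0)$. ∎

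Translation by constants also appears in [6]. Counting domains first and then functions is a familiar argument for signed sets; see [7, Section 2] for the case where $m=2$ and $G$ is edgeless.

## 4. The range $\mu/2<r<\mu$

For $G$ as in Theorem 1, the condition $\mu=\alpha$ says that within each $G_i$ all parts have the same size.

**Proposition 4.** *Let $G_1$ have $a$ parts of size $b$, and let $G_2$ have $c$ parts of size $d$. Put $\mu=b+d$ and suppose that $\mu/2<r<\mu$.*

1. *A star centred in a part of size at least $3$ is never a largest intersecting family. In particular, $G$ is not $r$-EKR if $b,d\ge3$.*
2. *If $b\le2$ and $c\ge a\binom{\mu}{r}$, then $G$ is $r$-EKR. Also, $K_{2,2}\sqcup K_{2,2}$ is $3$-EKR.*

Thus, for given $b,d$ and $r$ in this range, the third assertion of [6, Theorem 14] holds for all $a$ and $c$ if and only if $b,d\ge3$. The construction for part 1 merges the two constructions in [6].

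*Proof.* Note that $r\ge2$.

(1) By symmetry, let the centre be $x\in V$, where $V$ is a part of $G_1$ and $b\ge3$. Choose $T\subseteq V\setminus\{x\}$ with $|T|=\min(r,b-1)$. Delete from the star all members that miss $T$, and add all independent $r$-sets $A$ with $A\cap V=T$. The resulting family is intersecting.

If $r<b$, we have added $T$ itself. We have deleted nothing, since $T$ and any member of the star lie in a common set of size $\mu<2r$.

If $r\ge b$, we have added $c\binom d{r-b+1}$ sets and deleted $c\binom d{r-1}$. The first number is larger, because
$$1\le r-b+1\le d,\qquad r-b+1<r-1,\qquad (r-b+1)+(r-1)>d.$$

(2) Suppose that $b\le2$ and $c\ge2$. We first show that an intersecting family whose members all meet a part $V$ of $G_1$ is no larger than the star at a vertex $x\in V$. This is clear for $b=1$, so let $V=\{x,y\}$.

Members containing both $x$ and $y$ belong to the star. The others have the form $\{x\}\cup Y$ or $\{y\}\cup Y$, where $Y$ is an $(r-1)$-subset of a part of $G_2$. If at most one form occurs, there are at most $c\binom d{r-1}$ such members. If both occur, all the sets $Y$ must lie in one part, so there are at most $2\binom d{r-1}$. The star has exactly $c\binom d{r-1}$ members avoiding $y$, which proves the claim.

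Step 1 of Section 2 shows, for any $r$, that some part meets all members of a given intersecting family. In $K_{2,2}\sqcup K_{2,2}$ the claim applies to every part, so this graph is $3$-EKR.

In general, a family whose members all meet a given part of $G_2$ has at most $a\binom\mu r$ members. The star at $x$ has at least $c$ members, since each part of $G_2$ meets one of them. So $G$ is $r$-EKR when $c\ge a\binom\mu r$. ∎

## Appendix. A proof of Kleitman's theorem

Nothing in this appendix is new. It combines Keevash's proof [8] of a weak form of the Kruskal–Katona theorem, due to Lovász [10], with Daykin's complementation argument [3].

For a finite family $\mathcal F$ of $k$-sets, let $\partial\mathcal F$ be the family of $(k-1)$-sets contained in a member of $\mathcal F$. For integers $m\ge k\ge1$, we claim that
$$|\partial\mathcal F|<\binom m{k-1}\quad\Longrightarrow\quad k|\mathcal F|\le(m-k+1)|\partial\mathcal F|.\tag{A}$$

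We use induction on $k$. For $k=1$ the hypothesis forces $\mathcal F=\emptyset$. For $k\ge2$ and a point $v$, let $\mathcal L=\{F\setminus\{v\}:v\in F\in\mathcal F\}$. Then $p_v=|\mathcal L|$ and $q_v=|\partial\mathcal L|$ count the members of $\mathcal F$ and of $\partial\mathcal F$ that contain $v$.

We have $(k-1)p_v\le(m-k+1)q_v$. If $q_v<\binom{m-1}{k-2}$, this is the induction hypothesis for $\mathcal L$. Otherwise, since $\mathcal L$ consists of members of $\partial\mathcal F$ avoiding $v$,
$$p_v\le|\partial\mathcal F|-q_v<\binom{m-1}{k-1}=\frac{m-k+1}{k-1}\binom{m-1}{k-2}\le\frac{m-k+1}{k-1}\,q_v.$$
Summing over $v$ proves (A). It follows from (A) that
$$|\mathcal F|\ge\binom mk\quad\Longrightarrow\quad|\partial\mathcal F|\ge\binom m{k-1}.\tag{B}$$

Now let $\mathcal P,\mathcal Q$ be as in Kleitman's theorem. Both are nonempty, so the result is trivial if $s=0$ or $t=0$. Otherwise, the complements of the members of $\mathcal P$ form a family of more than $\binom{n-1}{n-s}$ sets of size $n-s\ge t$. Applying (B) repeatedly with $m=n-1$ shows that at least $\binom{n-1}t$ of the $t$-subsets are disjoint from some member of $\mathcal P$. Since $|\mathcal Q|>\binom{n-1}{t-1}=\binom nt-\binom{n-1}t$, one of them belongs to $\mathcal Q$. ∎

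Taking $\mathcal P=\mathcal Q$ gives the Erdős–Ko–Rado bound. So the only result used in this paper without proof is the classical equality case of that theorem. For further inequalities on cross-intersecting families, see [2].
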